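\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Approximating polyhedral surface uniformization]{An Elementary Proof of the Approximation Theorem for Polyhedral Surface Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lipman's theorem that the conformal map of a polyhedral disk onto a triangle is approximated by convex spaces of quasiconformal simplicial maps. The singularities of the map are straightened out before it is sampled, and convergence is read off from an area identity. The proof needs no assumption on the shapes of the faces, and it gives convergence up to the boundary with a rate.
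\end{abstract}
\maketitle

\section{Introduction}

Let $\cS$ be a polyhedral disk, that is, an oriented simplicial complex of Euclidean triangles which is homeomorphic to a closed disk. Mark three boundary vertices $v_1,v_2,v_3$ in positive order, and let $\cT\subset\mathbb C$ be an equilateral triangle with corners $t_1,t_2,t_3$, also in positive order. The \emph{uniformization map} is the homeomorphism $\Psi:\cS\to\cT$ that is conformal in the interior and sends $v_\ell$ to $t_\ell$.

Convergent discretizations of conformal maps include circle packing \cite{RS} and vertex scaling \cite{GLW,LSW,LL}. For planar polygons mapped to a triangle there is also the linear method of Dym, Slutsky and Lipman \cite{DSL}, which gives homeomorphisms on suitable Delaunay meshes. Lipman \cite{L13} showed that for general polyhedral disks, rough knowledge of $\arg\Psi'$ determines whole convex families of approximating homeomorphisms. The purpose of this note is to simplify his proof, which is the only one we know of.

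Let $\cS^q$ be obtained from $\cS$ by $q$ rounds of cutting each face into four at the midpoints of its edges. A \emph{simplicial map} of $\cS^q$ is a continuous map $\cS\to\mathbb C$ that is affine on each face of $\cS^q$.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{L13}}]\label{thm:main}
Fix $0<\eps<\frac\pi2$, and suppose that $\arg\Psi'$ is known to within $\frac\pi2-\eps$. From these data one can construct convex spaces $U^q$ of simplicial maps of $\cS^q$ which, for all $q$ beyond some $Q$, are non-empty and have the following properties.
\begin{enumerate}
\item Each $\Phi\in U^q$ is a $K$-quasiconformal homeomorphism of $\cS$ onto $\cT$ with $\Phi(v_\ell)=t_\ell$.
\item Each $\Phi\in U^q$ satisfies $\max_{\cS}|\Phi-\Psi|\le C\,2^{-2\kappa q/9}$. In particular, for any choice of $\Phi^q\in U^q$, the maps $\Phi^q\circ\Psi^{-1}$ tend to the identity uniformly on $\cT$.
\end{enumerate}
The positive constants $K,C,\kappa$ depend only on $\cS$, its marked vertices and $\cT$.
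\end{thm}

The assumption has the same meaning as in \cite{L13}. At each point we are given an angle that differs by at most $\frac\pi2-\eps$, modulo $2\pi$, from the argument of the derivative of $\Psi$ in a chart. The choice of chart does not matter, because the transition maps are explicit. Conclusion (2) strengthens the locally uniform convergence obtained in \cite{L13}.

Throughout, \emph{each unmarked boundary vertex is taken to lie in at least two faces}. This is necessary for (1): otherwise every $\cS^q$ has a face whose three vertices must go to one side of $\cT$. It can be arranged by splitting each offending face once at its centroid. The proof in \cite{L13} starts from a preliminary subdivision that also has this property.

That proof samples $\Psi$ itself. Its main difficulty is at the vertices, where $\Psi$ behaves like a power $z^\gamma$. To keep sampled triangles from flipping, the surface is remeshed with thin isosceles triangles, and a binomial series estimate is verified for apex angles below $60.4^\circ$. Convergence is then derived from compactness and removability theorems for quasiconformal maps. We need none of these steps. In Section~\ref{s:structures} we make the power map linear on each face near the vertex, in a disk that is small but much larger than the mesh size. Sampling then requires only Taylor's formula (Section~\ref{s:feasibility}). Section~\ref{s:approximation} estimates $\Phi-\Psi$ directly, and Section~\ref{s:convex} defines $U^q$ and concludes. Apart from calculus, we use only Schwarz reflection and winding numbers.

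Several ideas are borrowed. The overall plan and the form of the convex constraint are Lipman's \cite{L12,L13}, although our reference frames and distortion bounds, and hence our spaces $U^q$, differ from his. The degree argument for injectivity is standard; see \cite{L14}. Interpolation of piecewise smooth nondegenerate maps goes back to Whitehead \cite{W}. Adjusting the modulus and the argument in separate annuli is a known way to smooth a homeomorphism at a vertex; see \cite[Lemma 4.1]{CH}. Our area identity is a form of the variational principle of \cite{DSL}. That paper also smooths the Riemann map before interpolating it, in order to approximate it in $H^1$, with no bound on distortion. The passage from an energy bound to a uniform bound is a variant of the classical length--area argument.

\section{Smooth and discrete conformal structures}\label{s:structures}

The letter $C$ denotes constants that depend only on $\cS$, its marked vertices and $\cT$. Derivatives of maps on $\cS$ are taken in the Euclidean coordinates of a face.

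Let $\V$ be the vertex set of $\cS$. For $v\in\V$ let $\theta_v$ be the total angle at $v$. Put $\Theta_v=2\pi$, $\pi$ or $\frac\pi3$ according as $v$ is an interior, an unmarked boundary or a marked vertex, and set
\[
\gamma_v=\Theta_v/\theta_v,\qquad \kappa=\min\{1,\ \min_{v}\gamma_v\}.
\]
On the faces around $v$ we use polar coordinates $(r,\omega)$, where $\omega\in[0,\theta_v]$ is measured from an edge (a boundary edge if $v\in\partial\cS$). The conformal structure of $\cS$ is given by the charts
\[
\vphi_v=r^{\gamma_v}e^{i\gamma_v\omega}.
\]
Write $\psi_v=\Psi\circ\vphi_v^{-1}$. Let $\Omega_v$ be the compact set of points whose barycentric coordinate with respect to $v$ is at least $\frac14$, and let $\Lambda_v=\vphi_v(\Omega_v)$.

\begin{lem}\label{lem:reflection}
The map $\psi_v$ extends conformally to a neighborhood of each point of $\Lambda_v$. Consequently $C^{-1}\le|\psi_v'|\le C$ and $|\psi_v''|\le C$ on $\Lambda_v$.
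\end{lem}

\begin{proof}
Only the points $\vphi_v(p)$ with $p\in\partial\cS$ need attention. Near such a point, $\psi_v$ maps a small sector of angle $\pi$ (or $\frac\pi3$, if $p$ is marked) injectively into a sector of the same angle, and it takes bounding rays to bounding rays. Schwarz reflection extends it to two (or six) sectors that fill a disk. Their images lie in different sectors, so the extension is injective and holomorphic. The bounds follow by compactness.
\end{proof}

The next lemma removes the singularity of the chart.

\begin{lem}\label{lem:straighten}
Let $v\in\V$, $\gamma=\gamma_v$ and $s>0$. There is an explicit continuous map $\vphi_{v,s}$ on the faces around $v$, smooth with positive Jacobian on each closed face, such that:
\begin{enumerate}
\item[(a)] $\vphi_{v,s}=\vphi_v$ for $r\ge3s$, and $|\vphi_{v,s}|\le(3s)^\gamma$ for $r\le 3s$;
\item[(b)] for fixed $r>0$, the argument of $\vphi_{v,s}$ increases from $0$ to $\Theta_v$ as $\omega$ goes from $0$ to $\theta_v$;
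\item[(c)] with $m=r+s$,
\[
\|D\vphi_{v,s}\|\le Cm^{\gamma-1},\quad
\|(D\vphi_{v,s})^{-1}\|\le Cm^{1-\gamma},\quad
\|D^2\vphi_{v,s}\|\le Cm^{\gamma-2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Prolong the $n$ faces around $v$ to infinite sectors. We have $\Theta_v/n<\pi$, since $n\ge3$ at an interior vertex and $n\ge2$ at an unmarked boundary vertex. Consider the map that is linear on each sector and sends the unit vector along the $j$th edge to $c\,e^{ij\Theta_v/n}$, for $j=0,\dots,n$. It preserves orientation, so it has the form $r\rho(\omega)e^{i\sigma(\omega)}$, where $\sigma$ runs from $0$ to $\Theta_v$, and $\rho>0$ and $\sigma'>0$ on each closed sector. Choose $c>0$ so that $\rho\le\frac12$.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define $G=Re^{iA}$ by
\begin{align*}
R&=(1-\chi(r))\,r\rho(\omega)+\chi(r)\,r^\gamma,\\
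A&=(1-\chi(r-1))\,\sigma(\omega)+\chi(r-1)\,\gamma\omega .
\end{align*}
Thus $G$ is the piecewise linear map for $r\le1$, and it is $\vphi_v$ for $r\ge3$. Clearly $A_\omega>0$. Also
\[
R_r=(1-\chi)\rho+\chi\gamma r^{\gamma-1}+\chi'\,(r^\gamma-r\rho)>0,
\]
because $r\rho\le1\le r^\gamma$ for $1\le r\le 2$. Finally, $A_r=0$ for $r\le2$ and $R_\omega=0$ for $r\ge2$. The Jacobian of $G$ is therefore
\[
\frac Rr\,(R_rA_\omega-R_\omega A_r)=\frac Rr\,R_rA_\omega>0 .
\]

So $G$ satisfies (a) and (b) with $s=1$. It also satisfies (c), by compactness for $r\le3$ and by differentiating $z^\gamma$ for $r\ge3$. For general $s$, take $\vphi_{v,s}(r,\omega)=s^\gamma G(r/s,\omega)$.
\end{proof}

We now set up a discrete conformal structure on $\cS^q$. From here on
\[
s=2^{-q/3},
\]
so the faces of $\cS^q$ have diameter at most $Cs^3$. To each face $f$, with centroid $p_f$, assign a vertex $v=v(f)\in\V$ whose barycentric coordinate at $p_f$ is at least $\frac13$. Let $B_v$ be the set $\{r\le4s\}$ around $v$. We always take $q$ large enough that $s\le\frac12$, that each $f$ lies in $\Omega_{v(f)}$ and has diameter at most $s/2$, and that each $B_v$ lies in $\Omega_v$ and meets no other $\Omega_{v'}$. By (a) and (b), $\vphi_{v,s}$ then maps $\Omega_v$ into $\Lambda_v$.

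For a face $f$ and $v=v(f)$, put
\[
z_f=\vphi_{v,s}(p_f),\qquad L_f=D\vphi_{v,s}(p_f).
\]
These are computed from $\cS$ alone. The linear map $L_f$ preserves orientation. Its conformal distortion $\|L_f\|\,\|L_f^{-1}\|$ is at most $C$ by (c), and by (a) it is a similarity unless $f\subset B_v$. For a simplicial map $\Phi$ of $\cS^q$, define $\alpha_f,\beta_f\in\mathbb C$ by
\begin{equation}\label{e:alphabeta}
(D\Phi|_f\circ L_f^{-1})(z)=\alpha_fz+\beta_f\bar z .
\end{equation}
Both numbers depend linearly on $\Phi$.

Lastly, let $\Gamma_\ell$ be the boundary arc from $v_\ell$ to $v_{\ell+1}$, with indices modulo $3$. Our boundary condition is
\begin{equation}\label{e:boundary}
\Phi(\Gamma_\ell)\subset[t_\ell,t_{\ell+1}],\qquad \ell=1,2,3.
\end{equation}

\section{Feasibility}\label{s:feasibility}

We first show that some simplicial map is nearly conformal for this structure.

\begin{thm}\label{thm:feasibility}
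There is a simplicial map $\Phi$ of $\cS^q$ that satisfies \eqref{e:boundary} and, on every face $f$,
\[
|\alpha_f-\psi_{v(f)}'(z_f)|+|\beta_f|\le Cs^2 .
\]
\end{thm}

\begin{proof}
Define $F:\cS\to\cT$ by $F=\psi_v\circ\vphi_{v,s}$ on $\Omega_v$. On the overlaps all these formulas give $\Psi$. By (a) and (b), $F$ sends each boundary edge into the same side of $\cT$ as $\Psi$ does. Let $\Phi$ be the simplicial map that agrees with $F$ at the vertices of $\cS^q$. It satisfies \eqref{e:boundary} because the sides are convex.

Fix a face $f$, and let $v=v(f)$, $\gamma=\gamma_v$ and $m=r(p_f)+s$. On $f$ the quantity $r+s$ lies between $m/2$ and $2m$. Since $m\le C$, the chain rule and the two lemmas give
\[
DF(p_f)=\psi_v'(z_f)L_f,\qquad
\sup_f\|D^2F\|\le C(m^{2\gamma-2}+m^{\gamma-2})\le Cm^{\gamma-2}.
\]
By Taylor's formula, each edge vector $e$ of $f$ satisfies
\[
|(D\Phi|_f-DF(p_f))\,e|\le Cs^3m^{\gamma-2}|e|.
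\]
The face $f$ is similar to a face of $\cS$, so its angles are bounded below, and the same estimate holds for every vector $e$. Composing with $L_f^{-1}$ and using $m\ge s$, we get
\[
\|D\Phi|_f\circ L_f^{-1}-\psi_v'(z_f)\|\le Cs^3m^{\gamma-2}m^{1-\gamma}\le Cs^2 .
\]
By \eqref{e:alphabeta}, the left side equals $|\alpha_f-\psi_v'(z_f)|+|\beta_f|$.
\end{proof}

\begin{rem}
Without straightening, sampling can fail at every level $q\geq1$. Take $\gamma=\frac12$ and the triangle with vertices $0,\bar\xi,\xi$, where $|\xi|=1$ and $\re\xi=\frac18$. Up to scale, each subdivision contains the faces $(0,\bar\xi,\xi)$ and $(\bar\xi,\frac14,\xi)$. Since $\re\sqrt\xi=\frac34$ and $\sqrt{1/4}=\frac12$, sampling $\sqrt z$ puts their images on the same side of their common edge. This disproves Conjecture~2.4 of \cite{L13}, which is not used in the proofs there.
\end{rem}

\section{Approximation}\label{s:approximation}

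Next we show that every nearly conformal simplicial map is close to $\Psi$.

\begin{thm}\label{thm:approximation}
Let $\Phi$ be a simplicial map of $\cS^q$ that satisfies \eqref{e:boundary} and has $|\beta_f|<s|\alpha_f|$ on every face. Then $\Phi$ is a $K$-quasiconformal homeomorphism of $\cS$ onto $\cT$, with $K\le C$, and $\max_{\cS}|\Phi-\Psi|\le Cs^{2\kappa/3}$.
\end{thm}

\begin{proof}
\emph{Step 1: $\Phi$ is a quasiconformal homeomorphism.}
By \eqref{e:alphabeta}, every image triangle is nondegenerate and positively oriented. The number of image triangles that contain a generic point is therefore the winding number of $\Phi(\partial\cS)$ about that point. By \eqref{e:boundary}, this number is $1$ inside $\cT$ and $0$ outside. So the image triangles tile $\cT$.

The image of a boundary edge has a triangle on its left, so it runs along $\partial\cT$ in the positive direction. As the winding number is $1$, $\Phi$ maps $\partial\cS$ bijectively onto $\partial\cT$. At an interior point of $\cS$, the adjacent faces go to sectors that follow one another counterclockwise and close up, so $\Phi$ is open there. Interior points thus go to interior points. No two of them have the same image, since an open set would then be covered twice. Hence $\Phi$ is a continuous bijection of a compact space onto $\cT$, and so a homeomorphism.

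Put $g=\Phi\circ\Psi^{-1}$. This homeomorphism of $\cT$ maps each side onto itself. By Lemma~\ref{lem:reflection}, it is locally Lipschitz off the finite set $\Psi(\V)$. On the interior of $\Psi(f)$ it is smooth, with conformal distortion at most $\frac{1+s}{1-s}\|L_f\|\|L_f^{-1}\|\le C$. So $g$, and with it $\Phi$, is $K$-quasiconformal for a fixed $K$.

\smallskip
\emph{Step 2: an energy estimate.}
Let $\mu=g_{\bar z}/g_z$. Then $|\mu|\le k=\frac{K-1}{K+1}$. Moreover $|\mu|\le s$ outside the sets $\Psi(B_v)$, whose areas are at most $Cs^{2\gamma_v}$ by Lemma~\ref{lem:reflection}. Hence $\|\mu\|_2\le Cs^\kappa$, where $\|\cdot\|_2$ is the norm of $L^2(\cT)$.

The Jacobian $|g_z|^2-|g_{\bar z}|^2$ is at least $(1-k^2)|g_z|^2$, and its integral is the area of $\cT$. In particular $Dg\in L^2$. Writing $g(z)=z+u(z)$, we obtain
\[
0=\int_{\cT}\big(|1+u_z|^2-|u_{\bar z}|^2-1\big)
=\int_{\cT}\operatorname{div}u+\|u_z\|_2^2-\|u_{\bar z}\|_2^2 .
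\]
On each side of $\cT$ the vector $u$ is parallel to that side. So $\int_\cT\operatorname{div}u=0$ by the divergence theorem. (Small circles around the points of $\Psi(\V)$ contribute nothing in the limit, as $u$ is bounded.) Therefore
\[
\|u_z\|_2=\|u_{\bar z}\|_2=\|\mu(1+u_z)\|_2\le\|\mu\|_2+k\|u_z\|_2 ,
\]
and it follows that $\|Du\|_2\le Cs^\kappa$.

\smallskip
\emph{Step 3: a uniform estimate.}
Put $\delta=s^{2\kappa/3}$, so that $\|Du\|_2\le C\delta^{3/2}$. Let $\lambda$ be any of the three barycentric coordinates of $\cT$. We claim that
\begin{equation}\label{e:onesided}
\lambda(g(z))\ge\lambda(z)-C\delta\qquad\text{for all }z\in\cT.
\end{equation}
Since the three coordinates sum to $1$, this gives $|g(z)-z|\le C\delta$ and finishes the proof.

We may assume that $\lambda(z)>\delta$. The strip $\{\lambda(z)-\delta<\lambda<\lambda(z)\}$ in $\cT$ has area at most $C\delta$. By the Cauchy--Schwarz inequality, the integral of $|Du|$ over it is at most $C\delta^2$. By Fubini's theorem, the strip contains a segment $I=\{\lambda=a\}$ that avoids $\Psi(\V)$ and along which $u$ varies by at most $C\delta$. The values of $u$ at the two ends of $I$ are parallel to two different sides of $\cT$. As they differ by at most $C\delta$, both have length at most $C\delta$. Hence $|u|\le C\delta$ on all of $I$.

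The set $\{\lambda>a\}$ is relatively open in $\cT$ and misses the side $\{\lambda=0\}$. The same is true of its image under $g$, so $\lambda$ has no minimum on that image. The minimum of $\lambda\circ g$ over the compact set $\{\lambda\ge a\}$ is therefore attained on $I$. This gives $\lambda(g(z))\ge a-C\delta$, and \eqref{e:onesided} follows.
\end{proof}

\section{Convex spaces of simplicial maps}\label{s:convex}

By assumption, for each face $f$ of $\cS^q$ we know an angle $\tau_f$ within $\frac\pi2-\eps$ of $\arg\psi'_{v(f)}(z_f)$. Let $U^q$ consist of the simplicial maps of $\cS^q$ that satisfy \eqref{e:boundary} and
\begin{equation}\label{e:cone}
|\beta_f|<s\,\re\big(e^{-i\tau_f}\alpha_f\big)\qquad\text{for every face }f .
\end{equation}
The angles $\tau_f$ are the only information about $\Psi$ in this definition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $U^q$ is convex, because the sides of $\cT$ are convex and $\alpha_f,\beta_f$ are linear in $\Phi$. By Lemma~\ref{lem:reflection}, the map of Theorem~\ref{thm:feasibility} has
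\[
|\beta_f|\le Cs^2,\qquad \re\big(e^{-i\tau_f}\alpha_f\big)\ge C^{-1}\sin\eps-Cs^2 .
\]
It thus satisfies \eqref{e:cone} once $s=2^{-q/3}$ is small enough, so $U^q$ is non-empty for all large $q$. Finally, \eqref{e:boundary} forces $\Phi(v_\ell)=t_\ell$, and \eqref{e:cone} implies $|\beta_f|<s|\alpha_f|$. So Theorem~\ref{thm:approximation} gives (1) and (2) for every $\Phi\in U^q$.
\end{proof}

\end{document}
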